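# An elementary proof of André's description of $\mathrm{Gal}(\bar{\mathbf Q}_p/\mathbf Q_p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** André proved that a $p$-adic decomposition group of a number field consists of the Galois elements that respect the tempered fundamental group of $\mathbf P^1\setminus\{0,1,\infty\}$. We give a short proof from Belyi's lemma, the binomial series, and the identity
$$(1-t)(1-c/t)=c\,(1-1/t)(1-t/c).$$
It uses no reduction theory or uniformization, and computes no tempered fundamental group. The same argument proves André's more general theorem on curves, without dévissage, and works in every dimension.

## 1. The theorem

Let $k$ be a number field and $G_k=\mathrm{Gal}(\bar k/k)$. Fix a prime $p$ and an embedding $\bar k\subset\mathbf C_p$, with $|p|=1/p$. The corresponding decomposition group is
$$G_{k_v}=\{\sigma\in G_k:\ |\sigma a|=|a|\ \text{ for all } a\in\bar k\}.$$
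For a variety $V$ over $k$ or $\bar k$, let $V^{an}$ be the Berkovich space of $V_{\mathbf C_p}$. Put $T=\mathbf P^1\setminus\{0,1,\infty\}$.

Let $X$ be a smooth geometrically connected $k$-variety with a base point $x$. Write
$$\Pi=\pi_1^{temp}(X^{an},x),\qquad \widehat\Pi=\pi_1^{alg}(X_{\bar k},x),\qquad \rho:G_k\to\mathrm{Out}\,\widehat\Pi$$
for the tempered group, the profinite group and the outer Galois action. Let $P$ be the image of the natural map $\iota:\Pi\to\widehat\Pi$.

Let $A\subset\mathrm{Out}\,\widehat\Pi$ be the group of classes of automorphisms $\alpha$ with $\alpha(P)=P$, and let $\bar A$ be its closure. The group $A$ contains the image of $\mathrm{Out}\,\Pi$.

**Theorem.** *Assume:*

> **(H)** *Some connected finite étale covering $X'$ of $X_{\bar k}$ has a non-constant morphism to $T_{\bar k}$.*

*Then $\rho$ is injective, and the following are equivalent for $\sigma\in G_k$:*

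* **(a)** $\sigma\in G_{k_v}$;
* **(b)** *$\rho(\sigma)$ is induced by an automorphism of the topological group $\Pi$;*
* **(c)** $\rho(\sigma)\in\bar A$.

*If $x$ is $k$-rational, so that $G_k$ acts on $\widehat\Pi$ itself, they are also equivalent to*

* **(d)** $\sigma(P)=P$.

Let $\overline{\mathrm{Out}}\,\Pi$ be the closure of the image of $\mathrm{Out}\,\Pi$. Taking images in $\mathrm{Out}\,\widehat\Pi$, the theorem gives
$$G_k\cap\mathrm{Out}\,\Pi\;=\;G_k\cap\overline{\mathrm{Out}}\,\Pi\;=\;G_{k_v}.\tag{1}$$

### Previous results

For $X=T$, (1) is the main theorem of André [A1, Theorem 7.2.1]. His proof applies Belyi's theorem to an elliptic curve $E$, and passes from the tempered group of the punctured curve to that of $E$. It then uses that $\pi_1^{temp}(E^{an})$ is $\widehat{\mathbf Z}^2$ or $\mathbf Z\times\widehat{\mathbf Z}$, according as $|j(E)|\le 1$ or $|j(E)|>1$. This rests on the reduction theory of elliptic curves and on the homotopy types of their Berkovich spaces.

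For affine hyperbolic curves satisfying (H), André proves $G_k\cap\mathrm{Out}\,\Pi=G_{k_v}$ and the equivalence of (a) and (d) [A1, Theorem 7.2.3]. This takes a further dévissage. It uses Matsumoto's faithfulness theorem, a theorem of Neukirch, and the fact that $\Pi$ is its own normalizer in $\widehat\Pi$. The last fact comes from semistable reduction and conjugacy separability of free groups.

Later work goes further with deeper tools. Hoshi and Mochizuki [HM] obtained a characterization for all hyperbolic curves, in terms of "metric-admissible" automorphisms, by combinatorial anabelian geometry. For metric-admissibility and resolution of nonsingularities, see Mochizuki and Tsujimura [MT]. Tsujimura [T] constructed a retraction of a $p$-adic Grothendieck–Teichmüller group onto $G_{\mathbf Q_p}$. For the original theorem, André's proof is the simplest I know of in the literature.

### What is new

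The contribution is the proof. For each $\sigma\notin G_{k_v}$ we write down one Kummer torsor with two properties:

* it fails to split at an explicit point;
* its $\sigma$-conjugate splits on two explicit open sets that cover the base.

Both properties are read off from the binomial series. This replaces all the ingredients of André's two proofs listed above except Belyi's lemma, whose short proof is included. No result of [A1] is used.

The argument also gives the statement with closures for every $X$ satisfying (H), in any dimension. This includes the moduli spaces $\mathcal M_{0,r}$ for $r\ge4$. It does not cover the curves in [HM] that fail (H), such as proper curves.

From André I keep the idea of testing $\sigma$ on a single covering supplied by Belyi. The use of compact subgroups as invariants of tempered groups is due to Mochizuki [M]. Lepage [L1, L2] studied tempered groups through the splitting of Kummer torsors and the decomposition groups of Berkovich points. None of their theorems is needed here.

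## 2. Definitions and Belyi's lemma

We recall the definitions from [dJ, §2] and [A2, Chapter III, §§1–2].

A map of Berkovich spaces is an *étale covering* if, locally on the base, it is a disjoint union of finite étale maps. It is a *topological covering* if, locally on the base, it is a disjoint union of isomorphisms. An étale covering of $X^{an}$ is *tempered* if it is a quotient of a topological covering of a finite étale covering of $X^{an}$.

The group $\Pi$ is the automorphism group of the functor "fibre at $x$" on tempered coverings. The stabilizers of points of the fibres define its topology. We use only two foundational facts, both already needed to state André's theorem.

* **(F1)** The fibre functors at any two geometric points are isomorphic [dJ, §2].
* **(F2)** The finite étale coverings of $X^{an}$ are the analytifications of those of $X_{\bar k}$ [Lü], and $\iota:\Pi\to\widehat\Pi$ is the profinite completion [A2, III.2.1].

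A point $\xi$ of $V^{an}$ is a point of the scheme $V_{\mathbf C_p}$ together with an absolute value on its residue field extending that of $\mathbf C_p$. The completion of this field is written $\mathcal H(\xi)$.

**Lemma 1** (Belyi [B1, B2]). *For every finite set $S\subset\bar{\mathbf Q}$ there is a non-constant $\beta\in\mathbf Q(t)$, unramified over $T$, with $\beta(S\cup\{\infty\})\subset\{0,1,\infty\}$.*

*Proof.* We first find a non-constant $h\in\mathbf Q[t]$ whose values on $S$ and whose finite critical values are all rational. We may assume that $S$ is Galois stable, and we use induction on its size. If $S$ is empty, take $h=t$. Otherwise put $f=\prod_{s\in S}(t-s)\in\mathbf Q[t]$. The finite critical values of $f$ form a smaller Galois-stable set. If $h_1$ works for that set, then $h=h_1\circ f$ works for $S$.

Now let $s_1,\dots,s_m$, with $m\ge2$, be distinct rationals that include all these values of $h$. For a suitable integer $N>0$, partial fractions give
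$$\frac{N}{\prod_i(t-s_i)}=\sum_i\frac{e_i}{t-s_i},$$
where the $e_i$ are non-zero integers with sum $0$. This is the logarithmic derivative of $g=\prod_i(t-s_i)^{e_i}$. So $g$ is unramified outside $\{s_1,\dots,s_m,\infty\}$, and it maps this set into $\{0,1,\infty\}$. Take $\beta=g\circ h$. ∎

## 3. An invariant of cyclic torsors

A *pair* $(Y,Z)$ consists of a connected finite étale covering $Y\to X_{\bar k}$ and a $\mathbf Z/n$-torsor $Z\to Y$, for some $n$.

Choose a point $x_Y$ of $Y$ above $x$. Its stabilizer is an open subgroup $U\subset\widehat\Pi$, which acts on the fibre of $Z$ over $x_Y$ through a character $\chi:U\to\mathbf Z/n$. Isomorphism classes of pairs correspond to conjugacy classes of such $(U,\chi)$, so $\mathrm{Out}\,\widehat\Pi$ acts on them. By the definition of the outer Galois action, $\rho(\sigma)$ sends $(Y,Z)$ to the pair $({}^\sigma Y,{}^\sigma Z)$ obtained by applying $\sigma$ to the coefficients of the equations.

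**Definition.** The pair $(Y,Z)$ is *compactly trivial* if $\chi(K)=0$ for every closed subgroup $K$ of $\widehat\Pi$ contained in $U\cap P$.

This does not depend on $x_Y$, because the dense subgroup $P$ acts transitively on the fibre of $Y$. By (F1) it does not depend on $x$.

**Lemma 2.** *If $\alpha\in\bar A$, then a pair is compactly trivial if and only if its image under $\alpha$ is.*

*Proof.* This is clear for $\alpha\in A$. Recall that $\widehat\Pi$ is topologically finitely generated, and that $\mathrm{Out}\,\widehat\Pi$ is topologized by its maps to the finite groups $\mathrm{Out}(\widehat\Pi/N)$, for $N$ open and characteristic. Given $(U,\chi)$, choose such an $N$ inside $\ker\chi$. Any $\alpha\in\bar A$ has the same image in $\mathrm{Out}(\widehat\Pi/N)$ as some element of $A$, and the two have the same effect on the pair. ∎

**Lemma 3.** *Let $(Y,Z)$ be a pair.*

1. *If $Y^{an}$ is the union of two open sets over each of which $Z^{an}$ has a section, then $(Y,Z)$ is compactly trivial.*
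2. *If $(Y,Z)$ is compactly trivial, then the fibre of $Z^{an}$ over every point $\eta\in Y^{an}$ has an $\mathcal H(\eta)$-rational point.*

*Proof.* (1) Let $s_1,s_2$ be sections over the open sets $\Omega_1,\Omega_2$. On $\Omega_1\cap\Omega_2$ we have $s_1=s_2+m$, for a locally constant function $m$ with values in $\{0,\dots,n-1\}\subset\mathbf Z$. Glue $\Omega_1\times\mathbf Z$ to $\Omega_2\times\mathbf Z$ by
$$(\omega,j)\longmapsto(\omega,\,j+m(\omega)).$$
With only two open sets there is no cocycle condition to check. We obtain a $\mathbf Z$-torsor $\widetilde Z\to Y^{an}$ with $\widetilde Z/n\mathbf Z=Z^{an}$. It is a topological covering of $Y^{an}$, hence a tempered covering of $X^{an}$.

The action on its fibre over $x_Y$ is a continuous homomorphism $\psi:\iota^{-1}(U)\to\mathbf Z$ lifting $\chi\circ\iota$. By (F2), $U$ is the profinite completion of $\iota^{-1}(U)$. So $\psi$ induces a continuous homomorphism $\widehat\psi:U\to\widehat{\mathbf Z}$ that lifts $\chi$ and maps $U\cap P$ into $\mathbf Z$.

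If $K\subset U\cap P$ is a closed subgroup of $\widehat\Pi$, then $\widehat\psi(K)$ is a closed subgroup of $\widehat{\mathbf Z}$ contained in $\mathbf Z$. It is therefore zero, and so $\chi(K)=0$.

(2) We may take for $x_Y$ a geometric point at $\eta$, with values in the completed algebraic closure of $\mathcal H(\eta)$, and for $x$ its image. The absolute Galois group $G$ of $\mathcal H(\eta)$ acts functorially on the fibres at $x$ of all tempered coverings, and it fixes $x_Y$. So the usual continuous homomorphism $G\to\widehat\Pi$ factors through $\Pi$, and its image is a closed subgroup contained in $U\cap P$. By hypothesis $\chi$ vanishes on this image. Thus $G$ acts trivially on the fibre of $Z$ over $x_Y$. ∎

## 4. Proof of the theorem

The implications (b) ⇒ (c) and (d) ⇒ (c) hold by the definition of $A$.

### (a) implies (b) and (d)

An element $\sigma\in G_{k_v}$ extends by continuity to an isometric automorphism of $\mathbf C_p$. Conjugation by this automorphism preserves finite étale, topological and étale coverings. It carries $X^{an}$ to itself, since $X$ is defined over $k$. It is therefore a self-equivalence of the category of tempered coverings, and on finite coverings it is $Y\mapsto{}^\sigma Y$.

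This gives an isomorphism $\pi_1^{temp}(X^{an},x)\to\pi_1^{temp}(X^{an},{}^\sigma x)$. Composing with a change of base point (F1), we get an automorphism of $\Pi$ that induces $\rho(\sigma)$. This proves (b). If $x$ is $k$-rational, no change of base point is needed, and we get (d).

### (c) implies (a)

Let $\sigma\notin G_{k_v}$. By Lemma 2, it suffices to find a pair that is not compactly trivial but whose $\sigma$-conjugate is.

We use one analytic fact. If $p\nmid n$, the coefficients of
$$R(u)=\sum_{i\ge0}\binom{1/n}{i}(-u)^i$$
lie in $\mathbf Z_p$. So $R(u)$ converges for $|u|<1$, and $R(u)^n=1-u$.

**Step 1: a number $c$ and a function $t$.** There is $b\in\bar k^\times$ with $|\sigma b|\ne|b|$. After inverting $b$ if necessary, $|\sigma b|<p^{j/i}<|b|$ for some integers $j$ and $i>0$. Then $c=p^jb^i$ satisfies
$$|\sigma c|<1<|c|.$$

Apply Lemma 1 to $S=\{0,1,c\}$. Then $\beta^{-1}(T)\to T$ is finite étale, and $\beta^{-1}(T)\subset\mathbf P^1\setminus\{0,1,c,\infty\}$. Using (H), let $W$ be a connected component of $X'\times_T\beta^{-1}(T)$, formed over $\bar k$. It is a finite étale covering of $X_{\bar k}$.

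The second projection is a regular function $t$ on $W$ that omits the values $0,1,c$. It is non-constant, because $W\to X'$ is surjective and $X'\to T$ is non-constant.

**Step 2: a point $\xi$ and an exponent $n$.** Choose a real number $r$ with
$$1<r<|c|,\qquad r\notin p^{\mathbf Q}=|\mathbf C_p^\times|.$$
The function field $F$ of $W_{\mathbf C_p}$ has finite degree $d$ over a purely transcendental subfield $F_0=\mathbf C_p(t,u_1,\dots,u_e)$. (For a curve, $e=0$.) Give $F_0$ the Gauss absolute value
$$\Big|\sum a_{i,J}\,t^iu^J\Big|=\max|a_{i,J}|\,r^i,$$
and extend it to $F$. This defines a point $\xi\in W^{an}$ at which $|t|=r$.

Fix an integer $n>d$ prime to $p$. The value group of $\mathcal H(\xi)$ contains $|F_0^\times|=p^{\mathbf Q}r^{\mathbf Z}$ with index at most $d$. The number $r^{1/n}$ has order $n$ modulo $p^{\mathbf Q}r^{\mathbf Z}$, so it is not in this value group. Since $|1-t|=r$ at $\xi$,
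$$1-t\ \text{ is not an $n$-th power in }\mathcal H(\xi).\tag{2}$$

**Step 3: a pair that is not compactly trivial.** Consider the finite étale covering of $W$ defined by
$$y^n=(1-t)(1-c/t).\tag{3}$$
The right side equals $c\,(1-1/t)(1-t/c)$. At $\xi$ we have $|1/t|<1$ and $|t/c|<1$, so (3) has the solution
$$y=c^{1/n}R(1/t)\,R(t/c)\in\mathcal H(\xi).$$
Hence $\xi$ lifts to a point $\eta$ with $\mathcal H(\eta)=\mathcal H(\xi)$.

Let $Y$ be the connected component of the covering (3) for which $\eta\in Y^{an}$. Let $Z\to Y$ be defined by
$$z^n=1-t.\tag{4}$$
A choice of primitive $n$-th root of unity makes it a $\mathbf Z/n$-torsor. By (2), its fibre over $\eta$ has no rational point. By Lemma 3(2), $(Y,Z)$ is not compactly trivial.

**Step 4: its conjugate is compactly trivial.** Keep the letters $t,y,z$ for the conjugate functions on ${}^\sigma Y$ and ${}^\sigma Z$. They satisfy (3) and (4), with $c'=\sigma c$ in place of $c$. Since $|c'|<1$, the open sets
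$$\Omega_1=\{|t|<1\},\qquad \Omega_2=\{|t|>|c'|\}$$
cover $({}^\sigma Y)^{an}$. Equation (4) has the analytic solutions
$$z=R(t)\ \text{ on }\Omega_1,\qquad z=\frac{y}{R(c'/t)}\ \text{ on }\Omega_2 .$$
By Lemma 3(1), $({}^\sigma Y,{}^\sigma Z)$ is compactly trivial. Hence $\rho(\sigma)\notin\bar A$.

### Injectivity of $\rho$

Let $\sigma\ne1$. Choose a finite Galois extension $L/\mathbf Q$ on which $\sigma$ acts non-trivially, a prime $q$ that splits completely in $L$, and an embedding $\bar k\subset\mathbf C_q$. The corresponding decomposition group fixes $L$, so it does not contain $\sigma$. The implication (c) ⇒ (a) for this embedding gives $\rho(\sigma)\neq1$. ∎

## 5. Remarks

1. For $X=T$, the curve $W=\beta^{-1}(T)$ is open in the $t$-line and $d=1$. One can take $n=2$ for odd $p$, and $n=3$ for $p=2$. When $n=2$, $Y$ is open in the Legendre curve with parameter $c$, and both this curve and its conjugate have bad reduction. So the test used here differs from André's test of good against bad reduction.

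2. By the theorem, every subgroup of $\mathrm{Out}\,\widehat\Pi$ lying between $\rho(G_{k_v})$ and $\bar A$ meets $G_k$ exactly in $G_{k_v}$. For $X=T$, this is how André deduces $G_{\mathbf Q}\cap\widehat{GT}_p=G_{\mathbf Q_p}$ [A1, Theorem 8.7.1].
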